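\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sound Emission and the Exponents of the Non-Thermal Fixed Point in a One-Dimensional Antiferromagnetic Spin-1 Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Long spin waves in a one-dimensional antiferromagnetic spin-1 Bose gas are shown to obey a scale-invariant damped modified Korteweg--de Vries equation, provided the sound they emit is not reabsorbed. This equation fixes the exponents of a single-length non-thermal fixed point at $\beta=1/3$ and $\gamma=0$, and gives the capture threshold and the lifetime of Flemish strings. The range of validity is discussed.
\end{abstract}

\maketitle

{\it Introduction.-}
An excited quantum gas can forget the details of its preparation long before it reaches equilibrium. Near a non-thermal fixed point (NTFP) \cite{Berges}, its equal-time correlations take the form
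\begin{equation}
C(x,t)=t^{\gamma}f(xt^{-\beta}), \label{NTFP}
\end{equation}
as observed in one-dimensional (1D) Bose gases \cite{exp}. The exponents can be computed from phase fluctuations when topological excitations are absent \cite{Mikheev}. Solitons make the problem much harder.

For the 1D antiferromagnetic (AF) spin-1 gas, Fujimoto, Hamazaki, and Ueda \cite{FHU} found numerically that nematic correlations scale with $\beta\simeq0.32$ and $\gamma\simeq0.11$. They traced the growth to oppositely magnetized solitons that bind into pairs, called Flemish strings, and then disappear. They did not derive the exponents, and they posed the analytical lifetime of a string as an open problem. Magnetic solitons \cite{Kam,Qu} have since been observed \cite{solexp}, and the dissociation energy of an isolated pair is known \cite{Rohrs}. Scaling in the ferromagnetic gas \cite{Schmied} has been related to a double sine-Gordon model \cite{Siovitz}, and a scaling analysis of the sine-Gordon model gives $\beta=1/(2+d)$ in $d$ dimensions \cite{Heinen}. These models rest on a periodic potential for the phase, which symmetry forbids for the nematic angle. We know of no derivation of the AF exponents.

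In this Letter, we derive a closed equation for the long spin waves of the AF gas. It has dynamical exponent $3$ and an exact energy balance that gives $\beta=1/3$. We show that $\gamma=0$, so that a positive fitted value is a transient. The same equation predicts that sufficiently slow soliton--antisoliton collisions end in a Flemish string for any spectrum of surrounding waves. For a flat spectrum we obtain the whole decay of the string in closed form.

The modified Korteweg--de Vries (mKdV) equation for a wave moving in one direction is due to Kamchatnov {\it et al.} \cite{Kam}. The coupling of a density phonon to two spin phonons is known from quantum wires \cite{wire} and Bose mixtures \cite{Recati}. We combine the two without assuming that the spin waves are weakly nonlinear or Gaussian. Our route from dissipation to a growth law follows Bray and Rutenberg \cite{BR}, with sound emission treated as by Lighthill \cite{Lighthill}.

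The derivation is a formal long-wave expansion, and it assumes that emitted sound does not return energy to the spins. To obtain $\beta$ for general initial data we also assume scaling with a single length. We establish that scaling only for a class of weak waves.

{\it Scaling exponents in a uniform system.-}
We consider an infinite gas of classical fields $\psi_m$, as in the truncated Wigner approximation, with energy density
\begin{equation}
\sum_m\Bigl(\frac{\hbar^2|\partial_x\psi_m|^2}{2M}+qm^2|\psi_m|^2\Bigr)+\frac{c_0n^2+c_2{\bf F}^2}{2}. \label{H}
\end{equation}
Here $n$ is the density, with mean $n_0$, ${\bf F}$ is the spin density, $0<c_2<c_0$, and $q<0$. As in the soliton analysis of Ref.~\cite{FHU}, we start after the gapped $m=0$ component has emptied. We write
\begin{equation}
\psi_{\pm1}=\sqrt{n(1\pm s)/2}\;e^{i(\Phi\mp\phi/2)} .
\end{equation}
The nematic field is $N_{xy}=\frac n2\sqrt{1-s^2}\sin\phi$, and $C_{\rm N}(x,t)=\langle N_{xy}(x)N_{xy}(0)\rangle$.

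The spin and density sound speeds are $v_{\rm s}=\sqrt{c_2n_0/M}$ and $v_{\rm d}=\sqrt{c_0n_0/M}$. We measure lengths in $\xi=\hbar/2Mv_{\rm s}$ and times in $\xi/v_{\rm s}$. The only parameter is then $c=v_{\rm d}/v_{\rm s}>1$. The right- and left-moving spin waves are
\begin{equation}
u=(s-\phi_y)/2,\qquad w=(s+\phi_y)/2,
\end{equation}
where $y$ is the mass coordinate, which equals $x$ to leading order. We impose two conditions.

(i) The waves have amplitude of order $1/L$ and vary over a length $L\gg1$. The ensemble is homogeneous, has correlations that decay with distance, and is symmetric under reflection, nematic rotation, and $\psi_1\leftrightarrow\psi_{-1}$.

(ii) Sound that has left its source does not act back on the spin waves.

Both waves then have the same spectrum $S(k,t)$, normalized by $\langle u^2\rangle=\int S\,dk/2\pi$. In the frame $z=y-t$, we find (see Supplemental Material)
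\begin{equation}
\partial_tu=\partial_z\Bigl(bu^3+\frac12\partial_z^2u\Bigr)-\hat\Sigma u, \label{eff}
\end{equation}
up to a uniform drift. Here $b=(4c^2+5)/(4c^2-4)$, and $\hat\Sigma$ multiplies the Fourier component $k$ by
\begin{equation}
\Sigma_k=-\frac{ik}{2}\int\frac{dk'}{2\pi}\frac{(k+k')^2S(k',t)}{c^2(k+k')^2-(k-k'+i0)^2}. \label{Sigma}
\end{equation}
Its real part is the damping rate
\begin{equation}
\Gamma_k=\frac{k^2}{4c}\biggl[\frac{S(rk)}{(c+1)^2}+\frac{S(k/r)}{(c-1)^2}\biggr],\quad r=\frac{c-1}{c+1}. \label{Gamma}
\end{equation}
It describes two counterpropagating spin waves merging into sound. The wave $w$ obeys the mirror image of Eq.~\eqref{eff}.

Equation~\eqref{eff} is invariant under
\begin{equation}
u(z,t)\to\lambda^{-1}u(z/\lambda,t/\lambda^3). \label{dil}
\end{equation}
This is the usual scaling of the mKdV equation. The damping respects it because $S(k)\to\lambda^{-1}S(\lambda k)$, and hence $\Sigma_k\to\lambda^{-3}\Sigma_{\lambda k}$. To leading order the nematic correlator is
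\begin{equation}
C_{\rm N}(x,t)=\frac{n_0^2}{8}\Bigl\langle\cos\int_0^x(w-u)\,dy\Bigr\rangle, \label{CN}
\end{equation}
and the phase in it is unchanged by the dilation. Initial ensembles that differ only in their length scale $L_0$ therefore give one function of $x/L_0$ and $t/L_0^3$. This result needs no self-similarity in time.

To find the growth law, we define $L(t)=\langle u^2\rangle^{-1/2}$. By Eq.~\eqref{CN}, $C_{\rm N}\propto1-x^2/L^2$ at small $x$. The mKdV terms and ${\rm Im}\,\Sigma$ conserve $\langle u^2\rangle$, so that $d\langle u^2\rangle/dt=-2\int\Gamma_kS\,dk/2\pi$. Substituting $k\to rk$ in the second term of Eq.~\eqref{Gamma} gives the exact identity
\begin{equation}
\frac{dL^3}{dt}=\frac{3Q}{2(c+1)^3},\quad Q=L^5\!\int\frac{dk}{2\pi}k^2S(k)S(rk). \label{balance}
\end{equation}
The number $Q$ is invariant under dilations. At a single-length NTFP, the statistics of $u$ at different times differ only by a dilation. Then $S=L^{-1}F(kL)$, and $Q$ is a constant, which we take to be finite and nonzero. In physical units,
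\begin{equation}
L^3(t)=L^3(0)+\frac{3Q}{8}\frac{\hbar^2}{M^2}\frac{v_{\rm s}^2}{(v_{\rm s}+v_{\rm d})^3}\,t . \label{law}
\end{equation}
Together with Eq.~\eqref{CN}, this gives
\begin{equation}
\beta=1/3,\qquad\gamma=0 . \label{exponents}
\end{equation}
For $L\propto t^{1/3}$ it is enough that the time average of $Q$ stay between two positive constants.

A positive $\gamma$ cannot persist even in the full three-component model. We have $|N_{xy}|\le n/2$, and Eq.~\eqref{H} gives $c_0\langle n^2\rangle/2\le{\cal E}+|q|n_0$, where ${\cal E}$ is the conserved energy density. Thus $C_{\rm N}(0,t)$ is bounded for all times. Its approach to a constant can nevertheless resemble a power law. For $c\gg1$ the density is nearly uniform, and $C_{\rm N}(0,t)=n_0^2(1-\langle s^2\rangle)/8$ with $\langle s^2\rangle=2/L^2$. At late times,
\begin{equation}
\gamma_{\rm eff}=\frac{d\ln C_{\rm N}(0,t)}{d\ln t}\simeq\frac23\langle s^2\rangle\propto t^{-2/3}. \label{geff}
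\end{equation}

The scaling assumption can be removed for weak Gaussian waves. Let $S(k,0)\simeq a|k|$ at small $k$, which corresponds to a constant phonon occupation, and let $a\ll c^{-3}\ll1$. In this limit we show that the solution approaches
\begin{gather}
S(k,t)=\frac{a|k|}{1+|k\ell|^3},\qquad \ell=\frac{(at)^{1/3}}{c}, \label{Sweak}\\
\frac{C_{\rm N}(x,t)}{C_{\rm N}(0,t)}=\exp\biggl[-\frac{2a}{\pi}\int_0^\infty\frac{1-\cos(px/\ell)}{p(1+p^3)}dp\biggr]. \label{Cweak}
\end{gather}
This is an explicit NTFP with the exponents \eqref{exponents}. A quench with a randomly diffusing nematic angle has $S(0,0)>0$ instead. Its waves cannot remain weakly nonlinear, and the soliton term in Eq.~\eqref{eff} must be kept.

{\it Formation and decay of Flemish strings.-}
The magnetic solitons of Eq.~\eqref{eff} without damping are $u=\pm b^{-1/2}\kappa\sech[\kappa(z+\kappa^2t/2)]$. A Flemish string is the mKdV breather \cite{Wadati,Kam}, in which two opposite solitons periodically exchange places. We label it by $\mu+i\eta=\varrho e^{i\chi}$, where $\mu$ is its carrier wave number and $\eta$ its inverse width. A barely bound pair has $\chi\to\pi/2$, and a vanishing one has $\chi\to0$.

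Consider one right-moving pair in a background of left-moving waves, with weak damping $\Gamma\ll\kappa^3$. Dissipative fusion into a breather is a known effect in soliton perturbation theory \cite{KM}. Here the damping is nonlocal and depends on an unknown spectrum, so we need a result that holds for every $\Gamma_k\ge0$. For opposite solitons with $\kappa_1\simeq\kappa_2\simeq\kappa$, we find that capture occurs when
\begin{equation}
\kappa(\kappa_1-\kappa_2)^2<16\pi\int_0^\infty p\,I(p)\,\Gamma_{\kappa p/2}\,dp, \label{capture}
\end{equation}
where
\begin{equation}
I(p)=\int_0^\infty\arsinh\Bigl(\frac{x}{\cosh x}\Bigr)\sin(px)\,dx .
\end{equation}
We prove that $I(p)>0$ for all $p>0$. Any nonzero background therefore opens a capture window. Each later passage of a barely bound pair binds it further.

If $S=S_0$ is flat over the band of the pair, then $\Gamma_k=\nu k^2$ with $\nu=S_0(c^2+1)/[2c(c^2-1)^2]$. The threshold becomes $(\kappa_1-\kappa_2)^2<8\pi^2\nu\kappa$, and the string evolves according to
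\begin{gather}
\frac{d\chi}{dt}=-2\nu\varrho^2\chi, \label{chi}\\
\varrho=\varrho_\infty\frac{\sin\chi}{\chi}\exp\biggl[\frac43\int_0^\chi\frac{\sin^2p}{p}dp\biggr]. \label{rho}
\end{gather}
A string born at $\chi=\pi/2$ and $\varrho=\kappa$ has $\varrho_\infty\simeq0.52\kappa$. It fades without splitting, and its final decay time is
\begin{equation}
\tau=\frac{1}{2\nu\varrho_\infty^2}\simeq\frac{1.8}{\nu\kappa^2}. \label{tau}
\end{equation}
For $S_0\sim\kappa\sim1/L$, this gives $\tau\sim c^3L^3$, which is the coarsening time itself. The lifetime of a wide string is thus set by the surrounding waves and grows with $L$. This differs from the constant lifetime, set by the spin-exchange energy alone, that was estimated in Ref.~\cite{FHU}.

{\it Analysis of the range of validity.-}
For generic initial data we have not proved that $Q$ settles to a constant. Two effects are expected to end the scaling in an isolated gas. Emitted sound accumulates, and magnetization fluctuations at $k=0$ are conserved. For $c\gg1$, order-of-magnitude estimates in the Supplemental Material give the window
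\begin{equation}
L/L_0\ll\min\bigl(\sqrt{cL_0},\,c^3\bigr). \label{window}
\end{equation}
It becomes arbitrarily wide for smooth initial states and weak spin exchange.

The value $\beta=1/3$ is close to the fitted $0.32$ of Ref.~\cite{FHU}, and Eq.~\eqref{geff} would give $0.11$ at $\langle s^2\rangle\approx0.16$. Those simulations are not a controlled test, however. They have $c\approx4$, start from $L_0\sim1$, and contain solitons with $|s|>0.7$. A direct test is to imprint a smooth random relative phase at large negative $q$. The curves for different $L_0$ should collapse against $t/L_0^3$, and the long-wavelength magnetization variance should fall as $t^{-2/3}$.

{\it Conclusion.-}
When emitted sound is not reabsorbed, long spin waves in the 1D AF spin-1 gas obey Eq.~\eqref{eff}. Its energy balance fixes $\beta=1/3$ and $\gamma=0$ at any single-length NTFP, and its damping both creates and destroys Flemish strings. It remains open to prove convergence to this fixed point from generic initial data and to compute $Q$ in the strongly nonlinear regime.

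\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S-\arabic{equation}}

\section*{Supplemental Material}

We derive the effective equation, calculate the capture and decay of Flemish strings, and analyze the scaling regime.

\section{Effective model for long spin waves}

\subsection{Mass coordinate}
With $\psi_0=0$ and $\hbar=M=1$, the Lagrangian density is, up to a constant,
\begin{equation}
-n\Phi_t+\frac{ns}{2}\phi_t-n\Bigl[\frac{v^2}{2}+\frac{n_x^2}{8n^2}+\frac{\cal G}{8}+\frac{(c_0+c_2s^2)n}{2}\Bigr],
\qquad {\cal G}=\frac{s_x^2}{1-s^2}+(1-s^2)\phi_x^2,
\end{equation}
where $v=\Phi_x-s\phi_x/2$. We replace $-v^2/2$ by $v^2/2-v(\Phi_x-s\phi_x/2)$ and vary $v$ independently. Then $\Phi$ only enforces the continuity equation. This equation is solved by labeling the atoms with $y$, where $n_0dy=n\,dx$ at fixed time. The strain $\epsilon=x_y-1$ satisfies $n=n_0/(1+\epsilon)$. In the units of the main text, the Lagrangian per particle is exactly
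\begin{equation}
{\cal L}=\frac{x_t^2}{2}+s\phi_t-\frac{c^2+s^2}{2(1+\epsilon)}-\frac{\cal G}{2(1+\epsilon)^2}-\frac{\epsilon_y^2}{2(1+\epsilon)^4},
\end{equation}
where the derivatives in ${\cal G}$ are now taken with respect to $y$.

Let $j=\phi_y$. We count $s$, $j$, and $\partial_y$ as $O(L^{-1})$, and the strain they induce as $O(L^{-2})$. Up to relative corrections $O(L^{-2})$ in the last terms retained, the equations of motion are
\begin{equation}
j_t=\partial_y(s-\epsilon s-sj^2-s_{yy}),\qquad
s_t=\partial_y(j-2\epsilon j-s^2j),\qquad
\epsilon_{tt}-c^2\epsilon_{yy}=-\partial_y^2(s^2/2+j^2).
\end{equation}
Inserting $s=u+w$ and $j=w-u$, we obtain
\begin{align}
u_t+u_y&=\partial_y\Bigl[\frac{\epsilon(3u-w)}{2}+u^3-uw^2+\frac{u_{yy}+w_{yy}}{2}\Bigr], \label{Su}\\
\epsilon_{tt}-c^2\epsilon_{yy}&=-\partial_y^2\Bigl[\frac32(u^2+w^2)-uw\Bigr]. \label{Se}
\end{align}
The equation for $w$ follows from $u\leftrightarrow w$ and $y\to-y$.

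\subsection{Average over the counterpropagating wave}
To leading order, $u=u(y-t)$ and $w=w(y+t)$. The sources $u^2$ and $w^2$ move more slowly than sound and do not radiate. Up to a constant, Eq.~\eqref{Se} gives
\begin{equation}
\epsilon=\frac{3(u^2+w^2)}{2(c^2-1)}+\epsilon_{uw},\qquad
\epsilon_{uw}=-\int\frac{dk\,dk'}{(2\pi)^2}\frac{K^2u_kw_{k'}}{c^2K^2-(\Omega+i0)^2}e^{iKy-i\Omega t}, \label{Seps}
\end{equation}
with $K=k+k'$ and $\Omega=k-k'$. Taking the retarded solution and omitting free sound is condition (ii).

The right side of Eq.~\eqref{Su} is $O(L^{-4})$, so $u$ changes over a time $O(L^3)$. During this time it crosses $O(L^2)$ independent stretches of $w$. Each stretch changes $u$ by a relative amount $O(L^{-2})$. The means of these changes add up to $O(1)$, while their fluctuations add up to $O(L^{-1})$. Moreover, the incoming $w$ originates far from the local $u$, so the two are independent to leading order. We may therefore average Eq.~\eqref{Su} over $w$ at fixed $u$.

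Terms odd in $w$ vanish by symmetry. Terms of the form $\langle w^2\rangle u_y$ give a uniform drift, which does not affect equal-time correlations. The terms cubic in $u$ have total coefficient
\begin{equation}
b=1+\frac{9}{4(c^2-1)},
\end{equation}
in agreement with Ref.~\cite{Kam}. The only remaining term is $-\frac12\partial_y\langle\epsilon_{uw}w\rangle_w$. With $\langle w_{k'}w_{k''}\rangle=2\pi\delta(k'+k'')S(k')$, its Fourier component is $-\Sigma_ku_k$. This gives Eqs.~\eqref{eff} and \eqref{Sigma}. Only the two-point function of $w$ has been used.

\subsection{Damping rate}
Let $D=c^2K^2-\Omega^2$. The imaginary part of $1/[c^2K^2-(\Omega+i0)^2]$ is $\pi\sgn(\Omega)\delta(D)$. There are two roots of $D=0$:
\begin{equation}
k'=-r^{\pm1}k,\qquad |K|=\frac{2|k|}{c\pm1},\qquad \Bigl|\frac{\partial D}{\partial k'}\Bigr|=2c(c\pm1)|K| .
\end{equation}
Both have $\sgn\Omega=\sgn k$. Hence
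\begin{equation}
{\rm Re}\,\Sigma_k=\frac{|k|}{4}\sum_\pm S(r^{\pm1}k)\frac{|k|}{c(c\pm1)^2},
\end{equation}
which is Eq.~\eqref{Gamma}. The part ${\rm Im}\,\Sigma_k$ is odd in $k$ and purely dispersive. Finally,
\begin{equation}
\frac{d\langle u^2\rangle}{dt}=-\frac{1}{2c}\Bigl[\frac{1}{(c+1)^2}+\frac{r^3}{(c-1)^2}\Bigr]\int\frac{dk}{2\pi}k^2S(k)S(rk).
\end{equation}
The bracket equals $2c/(c+1)^3$, which gives Eq.~\eqref{balance}.

\section{Mechanism for capture and decay}

\subsection{Adiabatic equations}
With $U=\sqrt b\,u$, $X=-z$, and $T=t/2$, the undamped equation is $U_T+(U_{XX}+2U^3)_X=0$. Its breather \cite{Wadati} is
\begin{equation}
U=\Theta_Y,\qquad \Theta=2\arctan\frac{\eta\sin(\mu Y+\theta)}{\mu\cosh\eta Y},\qquad Y=X+VT,\qquad\theta=-\omega T,
\end{equation}
with $V=3\mu^2-\eta^2$ and $\omega=2\mu\varrho^2$. Integrating the mKdV equation once gives
\begin{equation}
\omega\Theta_\theta=U_{YY}+2U^3+VU. \label{Sode}
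\end{equation}
We use the invariants $P=\int U^2dX$ and $H=\int(U_X^2-U^4)dX$. A soliton has $P=2\kappa$ and $H=-2\kappa^3/3$. A breather has $P=4\eta$ and $H=4\eta V/3$.

Under a small change $\delta U$, Eq.~\eqref{Sode} gives $\delta H=V\delta P-2\omega\int\Theta_\theta\,\delta U$. The expressions for $P$ and $H$ give $\delta H=V\delta P-4\omega\,\delta\chi$. Therefore
\begin{equation}
\delta\eta=\frac12\int U\,\delta U\,dY,\qquad \delta\chi=\frac12\int\Theta_\theta\,\delta U\,dY. \label{Svar}
\end{equation}
We work to first order in the damping, as in the usual adiabatic approximation \cite{KM}. Denote the average over $\theta$ by an overline, and define $W(d)=\overline{\int\Theta_\theta(Y)\Theta(Y+d)\,dY}$. With $\sinh\alpha(Y)=(\mu/\eta)\cosh\eta Y$, we have
\begin{equation}
\Theta=4\sum_{l=1,3,\dots}\frac{e^{-l\alpha}}{l}\sin[l(\mu Y+\theta)].
\end{equation}
Averaging term by term and summing the same series again, we obtain
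\begin{equation}
W(d)=4\int\arctan\frac{\sin\mu d}{\sinh[\alpha(Y-d/2)+\alpha(Y+d/2)]}\,dY. \label{SW}
\end{equation}
Since $W'$ is even, the dispersive part of $\Sigma$ drops out of Eq.~\eqref{Svar}, and
\begin{equation}
\frac{d\chi}{dt}=-\frac12(\hat\Gamma W')(0), \label{Schi}
\end{equation}
where $\hat\Gamma$ is the multiplier $\Gamma_k$ acting on functions of $d$.

\subsection{Capture threshold}
The invariant $J=H+P^3/48$ distinguishes free pairs from bound ones. Two solitons have $J=-\kappa(\kappa_1-\kappa_2)^2$, with $\kappa$ their mean. A breather has $J=4\eta\mu^2$, and $\delta J=3\mu^2\delta P-4\omega\,\delta\chi$.

One passage of the solitons through each other advances $\theta$ by $\pi$ and lasts a time $\Delta t=2\pi/\omega$. By Eq.~\eqref{Schi}, it changes $J$ by
\begin{equation}
\Delta J=4\pi(\hat\Gamma W')(0)+O(\mu).
\end{equation}
As $\mu\to0$ with $\eta=\kappa$, a single passage tends to the double-pole solution \cite{Wadati}. That solution is also the limit $\kappa_1-\kappa_2\to0$ of a soliton--antisoliton collision. The limiting $\Delta J$ therefore applies on both sides of the threshold, where $|\kappa_1-\kappa_2|=O(\Gamma^{1/2})$.

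In this limit, Eq.~\eqref{SW} becomes
\begin{equation}
W(d)=4\int\arctan\frac{\kappa d}{2\cosh(\kappa d/2)\cosh\kappa Y}\,dY=\frac{4\pi}{\kappa}G\Bigl(\frac{\kappa d}{2}\Bigr),\qquad G(x)=\arsinh\frac{x}{\cosh x}.
\end{equation}
Here we used $\int\arctan(A\sech x)\,dx=\pi\arsinh A$, which follows by differentiating in $A$. Since $G(x)=\frac2\pi\int_0^\infty I(p)\sin(px)\,dp$, we find
\begin{equation}
\Delta J=16\pi\int_0^\infty p\,I(p)\,\Gamma_{\kappa p/2}\,dp .
\end{equation}
Capture means $J+\Delta J>0$, which is Eq.~\eqref{capture}. For $\Gamma_k=\nu k^2$, we use $\int_0^\infty p^3I\,dp=-\frac\pi2G'''(0)=2\pi$ to obtain $\Delta J=8\pi^2\nu\kappa^2$.

We now prove that $I(p)>0$. Let $h(\zeta)=\zeta/\cosh\zeta$ with $\zeta=x+iy$. In the half strip $x>0$, $0\le y\le\pi/2$,
\begin{equation}
|\cosh\zeta|^2\,{\rm Re}\,h=x\cosh x\cos y+y\sinh x\sin y>0 .
\end{equation}
Hence $G=\arsinh h$ is analytic there and has positive real part. It decays exponentially in $x$, and its singularity at $i\pi/2$ is logarithmic. We may thus move the contour of $\int_0^\infty Ge^{ipx}dx$ to the other two sides of the half strip.

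Write $g(y)={\rm Re}\,G(0^++iy)\ge0$ and $G(x+i\pi/2)=g_1(x)-ig_2(x)$. The imaginary part of the integral is
\begin{equation}
I(p)=\int_0^{\pi/2}g\,e^{-py}dy+e^{-\pi p/2}\int_0^\infty(g_1\sin px-g_2\cos px)\,dx .
\end{equation}
Setting $p=0$ gives $\int g\,dy=\int g_2\,dx$. Therefore
\begin{equation}
e^{\pi p/2}I(p)=\int_0^{\pi/2}g\,\bigl(e^{p(\pi/2-y)}-1\bigr)dy+\int_0^\infty g_2\,(1-\cos px)\,dx+\int_0^\infty g_1\sin px\,dx . \label{Spos}
\end{equation}
On the upper side, $h=(\pi/2-ix)/\sinh x$. Its imaginary part is negative, so $g_2>0$. The first term in Eq.~\eqref{Spos} is then nonnegative and the second is positive.

The level curves of ${\rm Re}\arsinh h$ are nested ellipses with semiaxes $\sinh g_1$ and $\cosh g_1$ along the coordinate axes. Both ${\rm Re}\,h$ and $|{\rm Im}\,h|$ decrease with $x$, so $g_1$ decreases to zero. Pairing successive half periods of the sine shows that the third term is nonnegative. This completes the proof.

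\subsection{Lifetime}
For $\Gamma_k=\nu k^2$, Eq.~\eqref{Schi} requires $W'''(0)$. We first set $\eta=1$ and write $\Lambda=\sinh2\alpha$. The sum in Eq.~\eqref{SW} is $2\alpha+\alpha''d^2/4+O(d^4)$. Expanding in $d$ and integrating the $\alpha''$ term by parts gives
\begin{equation}
W'(0)=4\mu\int\frac{dY}{\Lambda},\qquad
W'''(0)=-4\mu\int(\mu^2+3\alpha'^2)\frac{\Lambda^2+2}{\Lambda^3}\,dY .
\end{equation}
Substitute $p=\tanh Y$ and $R=\varrho^2-p^2$. Then $\Lambda=2\mu\sqrt R/(1-p^2)$ and $\alpha'^2=\mu^2p^2/R$. Since $\sin\chi=1/\varrho$, we find $W'(0)=2\int_{-1}^1R^{-1/2}dp=4\chi$ and
\begin{equation}
-W'''(0)=\int_{-1}^{1}\frac{(R+3p^2)(R^2+\mu^4)}{R^{5/2}}\,dp
=\Bigl[2\varrho^2\arcsin\frac p\varrho-p\sqrt R+\frac{\mu^4p}{R^{3/2}}\Bigr]_{-1}^{1}=4\varrho^2\chi .
\end{equation}
By scaling, both results hold for any $\eta$. Thus $d\chi/dt=\nu W'''(0)/2$ is Eq.~\eqref{chi}.

Next we multiply Eq.~\eqref{Sode} by $U$, integrate, and average. Using $\int U^4=\int U_Y^2-H$ and $VP=3H$, we obtain $4\omega\chi=\overline{\int U_Y^2}+H$. Equation~\eqref{Svar} then gives
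\begin{equation}
\frac{d\eta}{dt}=-\frac\nu2(4\omega\chi-H)=-\nu\varrho^3\Bigl(4\chi\cos\chi-2\sin\chi\cos^2\chi+\frac23\sin^3\chi\Bigr).
\end{equation}
Combining this with $\eta=\varrho\sin\chi$ and Eq.~\eqref{chi}, we find
\begin{equation}
\frac{d\ln\varrho}{d\chi}=\cot\chi-\frac1\chi+\frac{4\sin^2\chi}{3\chi},
\end{equation}
whose integral is Eq.~\eqref{rho}. In terms of the Euler constant and the cosine integral,
\begin{equation}
\frac{\kappa}{\varrho_\infty}=\frac2\pi\exp\Bigl[\frac23\bigl(\gamma_{\rm E}+\ln\pi-{\rm Ci}(\pi)\bigr)\Bigr]\simeq1.91 .
\end{equation}
This gives Eq.~\eqref{tau}. The adiabatic description holds until $\chi^2\sim\nu/\varrho\ll1$, when the remnant becomes a linear wave packet.

\section{Analysis of the scaling regime}

\subsection{Weak waves}
For $c\gg1$, we have $r\to1$ and $\Gamma_k\to k^2S(k)/2c^3$. Take Gaussian initial data with $S(k,0)\sim a|k|$. At first order in $a$, the cubic term in Eq.~\eqref{eff} produces only a uniform drift. Its second-order effect has a rate of order $a^2k^3$, which is negligible against $\Gamma_k\sim ak^3/c^3$ when $a\ll c^{-3}$. The field then stays Gaussian, and
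\begin{equation}
\partial_tS=-\frac{k^2S^2}{c^3},\qquad S(k,t)=\frac{S(k,0)}{1+k^2S(k,0)t/c^3}. \label{Slin}
\end{equation}
Suppose that $S(k,0)/|k|\to a$ as $k\to0$, and that $S(k,0)\le a'|k|$ for all $k$. As $t\to\infty$,
\begin{equation}
\ell S(p/\ell,t)\to\frac{a|p|}{1+|p|^3},\qquad \ell S(p/\ell,t)\le\frac{a'|p|}{1+(a'/a)|p|^3}.
\end{equation}
The phase difference in Eq.~\eqref{CN} is Gaussian, with variance $\frac4\pi\int_0^\infty S(1-\cos kx)k^{-2}dk$. Dominated convergence at fixed $x/\ell$ gives Eq.~\eqref{Cweak}.

Now let $S(k,0)\simeq a|k|^\sigma$ with $\sigma\ge0$. Equation~\eqref{Slin} cuts off the spectrum at $k_t=(c^3/at)^{1/(2+\sigma)}$. The ratio of the cubic term to the dispersive term is $\langle u^2\rangle/k_t^2\sim ak_t^{\sigma-1}$. It grows without bound for $\sigma<1$, so the linear solution fails. This includes the random-angle case $\sigma=0$.

\subsection{Estimates of the scaling window}
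The arguments in this subsection are order-of-magnitude estimates for $c\gg1$. None of the results above is derived from them.

Let $S_{\rm d}$ be the energy spectrum of free sound at the resonant wave number $K\sim1/cL$. Free sound adds terms to the energy balance in which one factor $S$ is replaced by $S_{\rm d}$. Condition (ii) therefore requires $S_{\rm d}\ll S\sim1/L$.

Sound obeys a KdV equation \cite{Kam}, with steepening rate $cK\epsilon$ and dispersive rate $K^3/c$. If $S_{\rm d}$ approached $S$, the strain would be $\epsilon\sim c^{-3/2}/L$. The steepening rate $c^{-3/2}L^{-2}$ would then far exceed both the dispersive rate and the reabsorption rate $c^{-2}L^{-3}$. The sound energy $E_{\rm d}\sim c^2\epsilon^2$ therefore spreads to $K_{\rm d}\sim(c^2E_{\rm d})^{1/4}$, where dispersion stops the steepening. Since $E_{\rm d}\lesssim L_0^{-2}$, we estimate $S_{\rm d}\sim E_{\rm d}/K_{\rm d}\lesssim c^{-1/2}L_0^{-3/2}$. This gives the first bound in Eq.~\eqref{window}.

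Equation~\eqref{eff} also conserves $S(0,t)$, which is of order $1/L_0$ for a generic quench. Single-length scaling must then fail at sufficiently small $k$. Solitons carry magnetization with relative velocities of order $L^{-2}$, and they travel a distance $c^3L$ in the time $t\sim c^3L^3$. The initial spectrum should survive only for $k\lesssim1/(c^3L)$. These modes contribute a fraction $L/(c^3L_0)$ of $\langle u^2\rangle$, which gives the second bound.

\end{document}
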